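\documentclass[12pt,letterpaper,leqno]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[1D Focusing NLS from 3D by Logarithmic Counting]{A Logarithmic Counting Proof of the Derivation of the 1D Focusing Cubic Nonlinear Schr\"odinger Equation from 3D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Holmer proved that a 3D Bose gas with an attractive interaction, tightly trapped in two directions, follows the 1D focusing cubic NLS when the particle number and the trap frequency tend to infinity together. We give a short, self-contained proof of their theorem under the same hypotheses. We show that the expected logarithm of the number of particles outside the condensate has a bounded time derivative. The only a priori information needed is the bound on the energy per particle. No hierarchy, higher order energy estimate, compactness argument or smoothing of the data is used. The proof also gives a rate of convergence and extends the range of the scaling exponent from $(0,3/7)$ to $(0,1)$.
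\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a Bose--Einstein condensate, almost all particles of a gas share one quantum state. To make this precise, let $\psi_N(t,\mathbf r_N)$ be a normalized wave function which is symmetric in $\mathbf r_N=(r_1,\dots,r_N)\in\R^{3N}$, and define its marginal densities by
\[
\gamma_N^{(k)}(t,\mathbf r_k;\mathbf r_k')=\int\psi_N(t,\mathbf r_k,\mathbf r_{N-k})\overline{\psi_N(t,\mathbf r_k',\mathbf r_{N-k})}\,d\mathbf r_{N-k}.
\]
Condensation in the state $\varphi$ means that $\gamma_N^{(k)}$ is close to $|\varphi\rangle\langle\varphi|^{\otimes k}$ for fixed $k$ and large $N$. One expects the $N$-body flow to preserve this property, with $\varphi$ evolving by a cubic nonlinear Schr\"odinger equation (NLS).

When the particles attract each other, the shape of the trap matters. Such a condensate can collapse \cite{Donley}, whereas in a long thin trap it can survive and form solitons \cite{Khaykovich,Strecker}. Write $r=(x,z)\in\R^2\times\R$. Chen and Holmer \cite{CH2} model the thin trap by the Hamiltonian
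\begin{equation}\label{E:H}
H_{N,\omega}=\sum_{j=1}^N\bigl(-\Delta_{r_j}+\omega^2|x_j|^2\bigr)+\sum_{1\le i<j\le N}(N\omega)^{3\beta-1}V\bigl((N\omega)^\beta(r_i-r_j)\bigr).
\end{equation}
Throughout the paper, $V$ is a real, even Schwartz function with
\[
b_0:=-\int_{\R^3}V\ge0,
\]
and $V$ may change sign. We let $\psi_{N,\omega}(t)=e^{-itH_{N,\omega}}\psi_{N,\omega}(0)$, where $\psi_{N,\omega}(0)$ is symmetric and lies in the form domain of $H_{N,\omega}$. Since the gas has transverse width $\omega^{-1/2}$, its marginal densities are rescaled as
\[
\tilde\gamma^{(k)}_{N,\omega}(t)=\frac1{\omega^k}\gamma^{(k)}_{N,\omega}\Bigl(t,\frac{\mathbf x_k}{\sqrt\omega},\mathbf z_k;\frac{\mathbf x_k'}{\sqrt\omega},\mathbf z_k'\Bigr).
\]
The limiting one-particle state is
\[
u(t,r)=h(x)\phi(t,z),\qquad h(x)=\pi^{-1/2}e^{-|x|^2/2},
\]
where $\phi$ solves the 1D focusing cubic NLS\footnote{The statement in the arXiv version of \cite{CH2} has $e^{itH_{N,\omega}}$ and $-\partial_z\phi$. We use $e^{-itH_{N,\omega}}$ and $-\partial_z^2\phi$, in agreement with the Schr\"odinger equation and the hierarchies written there.}
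\begin{equation}\label{E:NLS}
i\partial_t\phi=-\partial_z^2\phi-b_0\Bigl(\int_{\R^2}h^4\Bigr)|\phi|^2\phi,\qquad\phi(0)=\phi_0.
\end{equation}
Our aim is a simple proof of the main result of \cite{CH2}, which is the following.

\begin{theorem}[main theorem; Chen and Holmer]\label{T:main}
Let $\beta\in(0,3/7)$ and $\phi_0\in H^1(\R)$. Suppose that
\begin{itemize}
\item[(a)] $\|\psi_{N,\omega}(0)\|_{L^2}=1$;
\item[(b)] $\Tr\bigl|\tilde\gamma^{(1)}_{N,\omega}(0)-|u(0)\rangle\langle u(0)|\bigr|\to0$ as $N,\omega\to\infty$;
\item[(c)] $\langle\psi_{N,\omega}(0),(H_{N,\omega}-2N\omega)\psi_{N,\omega}(0)\rangle\le EN$ for a constant $E$.
\end{itemize}
There are constants $C_1,C_2$, determined by $V$ alone, such that for every $k\ge1$ and $t\ge0$,
\[
\lim_{\substack{N,\omega\to\infty\\ C_1N^{v_1(\beta)}\le\omega\le C_2N^{v_2(\beta)}}}\Tr\Bigl|\tilde\gamma^{(k)}_{N,\omega}(t)-|u(t)\rangle\langle u(t)|^{\otimes k}\Bigr|=0.
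\]
Here $v_1(\beta)=\frac\beta{1-\beta}$ and
\[
v_2(\beta)=\min\Bigl(\frac{1-\beta}\beta,\ \frac{\frac35-\beta}{\beta-\frac15}\mathbf 1_{\beta\ge\frac15}+\infty\cdot\mathbf 1_{\beta<\frac15},\ \frac{2\beta}{1-2\beta}-,\ \frac{\frac78-\beta}\beta\Bigr),
\]
where $s-$ stands for any fixed number smaller than $s$.
\end{theorem}

We obtain it from an estimate at fixed $N$ and $\omega$. Let
\[
\mu=(N\omega)^{-\beta}
\]
be the range of the interaction, and let $C_S$ be the constant in the Sobolev inequality $\|f\|_{L^6}^2\le C_S\|\nabla f\|_{L^2}^2$ on $\R^3$.

\begin{theorem}[main theorem, quantitative form]\label{T:quant}
Let $\beta>0$, $N\ge3$ and $\omega\ge1$ satisfy
\begin{equation}\label{E:conf}
\omega\mu\ge8C_S\|V\|_{L^{3/2}}.
\end{equation}
Let $\phi_0\in H^1(\R)$ have unit $L^2$ norm, assume \textup{(a)} and \textup{(c)}, and put
\begin{equation}\label{E:eps}
\eps=N^{-1/2}+\omega^{-1/2}+\sqrt\omega\,\mu+\Tr\bigl|\tilde\gamma^{(1)}_{N,\omega}(0)-|u(0)\rangle\langle u(0)|\bigr|.
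\end{equation}
Then, for all $t\in\R$ and $1\le k\le N$,
\[
\Tr\Bigl|\tilde\gamma^{(k)}_{N,\omega}(t)-|u(t)\rangle\langle u(t)|^{\otimes k}\Bigr|\le C\Bigl(\frac{k(1+|t|)}{\log(1+1/\eps)}\Bigr)^{1/2},
\]
where $C$ depends only on $V$, $E$ and $\|\phi_0\|_{H^1}$.
\end{theorem}

Thus only the third of the four restrictions in $v_2(\beta)$ is needed. In fact, Theorem \ref{T:quant} gives convergence for every $\beta\in(0,1)$, provided that $\omega\ge C(V,\beta)N^{\beta/(1-\beta)}$ and, when $\beta<1/2$, that $\omega=o(N^{2\beta/(1-2\beta)})$.

The proof in \cite{CH2} follows the BBGKY approach of Spohn \cite{Spohn} and Erd\H os, Schlein and Yau \cite{ESY}. It establishes energy estimates for every power of the Hamiltonian, proves compactness and convergence of the hierarchy, and applies a uniqueness theorem from \cite{CH1} in the style of Klainerman and Machedon \cite{KM}. A smoothing of the initial data then reduces the energy assumption to (c). We know of no other proof under the hypotheses of Theorem \ref{T:main}.

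We use instead the counting method of Pickl \cite{Pickl1,Pickl2} and Knowles and Pickl \cite{KP}. The projections $p_j,q_j$, the use of a weight on the number of excited particles, the splitting into three terms in \S\ref{S:count}, and the averaging over particles in the last of these terms all come from that method. It was applied to confined gases by von Keler and Teufel \cite{KT}, Bo{\ss}mann \cite{Bossmann}, and Bo{\ss}mann and Teufel \cite{BT}. The closest of these works is \cite{Bossmann}, which covers $\beta\in(0,1)$ when $\omega\mu\to\infty$ and $\sqrt\omega\,\mu\to0$, and which points out the relation of these two conditions to $v_1$ and $v_2$. It assumes that $V\ge0$, that $\phi_0\in H^2$, and that the energy per particle \emph{converges} to the NLS energy. Rosenzweig \cite{Rosenzweig} treats the 1D $\delta$ interaction of either sign by counting, assuming either convergence of the energy or specially prepared product data.

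For focusing gases in one and two dimensions, Nam and Napi\'orkowski \cite{NN} prove a norm approximation for smooth condensates whose excitations initially have bounded total kinetic energy; see also Reichmann \cite{Reichmann}. Our treatment of pair creation, which combines an operator norm with a smoothed Hilbert--Schmidt norm, is a first-quantized relative of the bound \cite[Lemma 9]{NNS} used in \cite{NN}. For interactions that do not depend on $N$, mean-field limits under a mere energy bound have been proved with Wigner measures; see Liard \cite{Liard}.

Convergence of the energy is used in \cite{Bossmann,Rosenzweig} to make the kinetic energy of the excited particles small. Under (c) this energy is bounded but need not be small, because a vanishing fraction of the particles may carry a fixed share of it. We get around this by the choice of weight. We show that transitions from the sector with $n$ excited particles to higher sectors have size $n+\eps N$, up to factors that are summable by (c). The increments of the weight
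\[
\log\Bigl(1+\frac n{\eps N}\Bigr)
\]
cancel this size exactly. Its expectation therefore grows at most linearly in time, while exciting a fixed fraction of the gas would cost an amount of order $\log(1/\eps)$. Controlling a logarithm of the distance between two evolutions is an idea we take from the work of Crippa and De Lellis \cite{CDL} on flows of Sobolev vector fields. We have not seen it used in the counting method.

\subsection{Organization of the Paper}
In \S\ref{S:proof} we derive both theorems from three estimates. These are a first order energy estimate (\S\ref{S:energy}), a comparison of the 3D mean field with the 1D nonlinearity (\S\ref{S:coupling}), and the bound on the logarithmic count (\S\ref{S:count}). Appendix \ref{A:facts} proves two routine facts. Apart from basic operator theory, we quote only the Sobolev inequality, the spectrum of the harmonic oscillator, and the $H^1$ theory of \eqref{E:NLS}.

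\section{Proof of the Main Theorem}\label{S:proof}

The hypotheses of Theorem \ref{T:quant} are in force everywhere except in Step V below. The letter $C$ denotes constants depending only on $V$, $E$ and $\|\phi_0\|_{H^1}$. Norms without a subscript are $L^2$ norms, inner products are linear in the second entry, and $B_j$ denotes a one-particle operator $B$ acting in the variable $r_j$.

We rescale and remove a phase:
\[
\psi(t,\mathbf r_N)=e^{2iN\omega t}\omega^{-N/2}\psi_{N,\omega}\Bigl(t,\frac{\mathbf x_N}{\sqrt\omega},\mathbf z_N\Bigr).
\]
This is a symmetric unit vector with marginal densities $\tilde\gamma^{(k)}_{N,\omega}(t)$. It solves $i\partial_t\psi=H\psi$, where
\[
H=\sum_{j=1}^NA_j+\frac1N\sum_{i<j}W_{ij},\qquad A=-\partial_z^2+\omega(-\Delta_x+|x|^2-2),
\]
and $W_{ij}$ is multiplication by $W(r_i-r_j)$, with
\[
W(x,z)=\frac1{\omega\mu^3}V\Bigl(\frac x{\sqrt\omega\,\mu},\frac z\mu\Bigr).
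\]
For fixed $N$ and $\omega$ the function $W$ is bounded, so $H$ has the same form domain as $\sum_jA_j$. By (c) and conservation of energy, $\langle\psi(t),H\psi(t)\rangle\le EN$ for all $t$. A change of variables gives $\int W=-b_0$ and
\begin{equation}\label{E:W}
\|W\|_{L^1}=\|V\|_{L^1},\qquad\|W\|_{L^{3/2}}=\frac{\|V\|_{L^{3/2}}}{\omega^{1/3}\mu},\qquad\int|r||W(r)|\,dr\le C\sqrt\omega\,\mu.
\end{equation}

The operator $-\Delta_x+|x|^2$ on $L^2(\R^2)$ has spectrum $\{2,4,6,\dots\}$, and its lowest eigenspace is spanned by $h$. Let $P_0$ be the projection onto $h$ in the variable $x$, and let $P_\perp=1-P_0$. Both commute with $A\ge0$. We set
\[
S=(1+A)^{1/2}.
\]

For $\phi_0\in H^1(\R)$, equation \eqref{E:NLS} has a unique solution $\phi\in C(\R;H^1(\R))$, and this solution conserves mass and energy \cite[Corollary 6.1.2]{Cazenave}. Together with the inequality $\|\phi\|_{L^\infty}^2\le\|\phi\|\|\partial_z\phi\|$, the conservation laws give $\|\phi(t)\|_{H^1}\le C$. Since $\|Su\|=\|\phi\|_{H^1}$, we have for all $t$
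\begin{equation}\label{E:u}
\|u\|=1,\qquad\|Su\|+\|\nabla u\|+\|u\|_{L^\infty}\le C.
\end{equation}
Moreover,
\begin{equation}\label{E:ueq}
i\partial_tu=Au+Uu,\qquad U(t,r)=-b_0\Bigl(\int h^4\Bigr)|\phi(t,z)|^2.
\end{equation}
Finally, define the time-dependent operators
\[
p=|u\rangle\langle u|,\qquad q=1-p,\qquad\cN=\sum_{j=1}^Nq_j.
\]
The operator $\cN$ counts the excited particles. Its spectrum is $\{0,1,\dots,N\}$, and $\langle\psi,\cN\psi\rangle=N\|q_1\psi\|^2$ by symmetry. The argument has five steps.

\begin{itemize}
\item[Step I] (Energy estimate). Under \eqref{E:conf}, the interaction is dominated by $S_1^2$. Hence $\|S_1\psi(t)\|\le C$ for all $t$. This is Corollary \ref{C:energy}.

\item[Step II] (Coupling constant). After applying $S^{-1}$, the action on $u$ of the mean field $W*|u|^2$ agrees with that of $U$ up to an error $C\eps$. This is Theorem \ref{T:coupling}.

\item[Step III] (Logarithmic count). Let
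\begin{equation}\label{E:F}
f(n)=\log\Bigl(1+\frac n{\eps N}\Bigr),\qquad F(t)=\langle\psi(t),f(\cN(t))\psi(t)\rangle.
\end{equation}
Using Steps I and II, we prove in Theorem \ref{T:count} that $|F'(t)|\le C$.

\item[Step IV] (Proof of Theorem \ref{T:quant}). Since $f$ is concave and $f(0)=0$,
\[
\frac nN\log\Bigl(1+\frac1\eps\Bigr)\le f(n)\le\frac n{\eps N}\qquad(0\le n\le N).
\]
At time zero, $\|q_1\psi\|^2=\Tr q(\tilde\gamma^{(1)}_{N,\omega}-p)\le\eps$, so the upper bound gives $F(0)\le1$. The lower bound and Step III then give
\[
\|q_1(t)\psi(t)\|^2\le\frac{F(t)}{\log(1+1/\eps)}\le\frac{1+C|t|}{\log(1+1/\eps)}.
\]
By Lemma \ref{L:trace}, the trace norm in Theorem \ref{T:quant} is at most $2\sqrt k\,\|q_1(t)\psi(t)\|$. This proves that theorem.

\item[Step V] (Proof of Theorem \ref{T:main}). Assumptions (a) and (b) force $\|\phi_0\|=1$. Take $C_1=(1+8C_S\|V\|_{L^{3/2}})^2$ and any $C_2>0$. Since $\beta<1/2$, the lower bound on $\omega$ gives
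\[
\omega\mu=\bigl(\omega N^{-v_1(\beta)}\bigr)^{1-\beta}\ge C_1^{1/2},
\]
so \eqref{E:conf} holds. Since $v_2(\beta)<\frac{2\beta}{1-2\beta}$, the upper bound gives
\[
\sqrt\omega\,\mu=\bigl(\omega N^{-\frac{2\beta}{1-2\beta}}\bigr)^{\frac12-\beta}\to0.
\]
With (b), this shows that $\eps\to0$. Theorem \ref{T:main} now follows from Theorem \ref{T:quant}.
\end{itemize}

\section{Focusing Energy Estimate}\label{S:energy}

A bound of the following type is also the starting point of \cite[\S3]{CH2}, where it is derived from $L^\infty$ estimates for the Hermite spectral projections. We derive it from the Sobolev inequality.

\begin{theorem}[energy estimate]\label{T:energy}
In the sense of quadratic forms,
\[
|W_{12}|\le S_1^2+\|V\|_{L^1}^2.
\]
\end{theorem}

\begin{proof}
We freeze all variables but $r_1$ and consider a function $g\in D(S)$. Write $P_0g=h(x)g_0(z)$ and $g_\perp=P_\perp g$. Then
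\[
\|P_0g\|_{L^\infty}^2\le\tfrac1\pi\|g_0\|\|\partial_zg_0\|\le\tfrac12\|g\|\|Sg\|.
\]
On the range of $P_\perp$ we have $-\Delta_x+|x|^2\ge4$, and hence $-\Delta_x+|x|^2\le2(-\Delta_x+|x|^2-2)$. It follows that
\[
\omega\|\nabla_xg_\perp\|^2+\|\partial_zg_\perp\|^2\le2\|Sg\|^2.
\]
The Sobolev inequality for the function $g_\perp(\sqrt\omega\,x,z)$ therefore yields
\[
\|g_\perp\|_{L^6}^2\le2C_S\,\omega^{-2/3}\|Sg\|^2.
\]
By H\"older's inequality, \eqref{E:W} and \eqref{E:conf}, for every $r'\in\R^3$,
\begin{align*}
\int|W(r-r')||g(r)|^2dr&\le2\|W\|_{L^1}\|P_0g\|_{L^\infty}^2+2\|W\|_{L^{3/2}}\|g_\perp\|_{L^6}^2\\
&\le\|V\|_{L^1}\|g\|\|Sg\|+\tfrac12\|Sg\|^2\\
&\le\|Sg\|^2+\|V\|_{L^1}^2\|g\|^2.\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{C:energy}
For all $t$,
\begin{equation}\label{E:energy}
\|S_1\psi\|\le C,\qquad\|S_1^{-1}W_{12}\,p_1\|_{\op}\le C.
\end{equation}
\end{corollary}

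\begin{proof}
By symmetry and Theorem \ref{T:energy},
\begin{align*}
E\ge\frac1N\langle\psi,H\psi\rangle&=\|S_1\psi\|^2-1+\frac{N-1}{2N}\langle\psi,W_{12}\psi\rangle\\
&\ge\tfrac12\|S_1\psi\|^2-1-\tfrac12\|V\|_{L^1}^2.
\end{align*}
This is the first bound. Since $S\ge1$, Theorem \ref{T:energy} also gives $\|S_1^{-1}W_{12}S_1^{-1}\|_{\op}\le C$. The second bound follows because $\|Sp\|_{\op}=\|Su\|\le C$.
\end{proof}

\section{The 3D to 1D Coupling Constant}\label{S:coupling}

Let $M=W*|u|^2$. By \eqref{E:W} and \eqref{E:u}, $\|M\|_{L^\infty}\le C$.

\begin{theorem}\label{T:coupling}
For all $t$,
\[
\Bigl\|S^{-1}\Bigl(\frac{N-1}NM-U\Bigr)u\Bigr\|\le C\eps.
\]
\end{theorem}

\begin{proof}
Put $\rho=|u|^2$ and split
\[
\Bigl(\frac{N-1}NM-U\Bigr)u=-\frac1NMu+(M+b_0\rho)u-(b_0\rho+U)u.
\]
The first term has norm at most $C/N$.

For the second term, note that $\|\nabla\rho\|\le2\|u\|_{L^\infty}\|\nabla u\|\le C$. Since $\int W=-b_0$,
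\[
\|M+b_0\rho\|\le\int|W(r)|\,\|\rho(\cdot-r)-\rho\|\,dr\le\|\nabla\rho\|\int|r||W(r)|\,dr\le C\sqrt\omega\,\mu.
\]
As $u$ is bounded, the second term has norm at most $C\sqrt\omega\,\mu$.

The third term involves
\[
(b_0\rho+U)u=b_0\Bigl(h(x)^3-h(x)\int h^4\Bigr)|\phi(t,z)|^2\phi(t,z).
\]
This function has norm at most $C$, and its factor in $x$ is orthogonal to $h$. It therefore lies in the range of $P_\perp$, where $S^{-1}\le(2\omega)^{-1/2}$. Using $S^{-1}\le1$ on the first two terms, we obtain the bound $C(N^{-1}+\sqrt\omega\,\mu+\omega^{-1/2})\le C\eps$.
\end{proof}

\section{Logarithmic Counting Estimate}\label{S:count}

\begin{theorem}[counting estimate]\label{T:count}
The function $F$ in \eqref{E:F} is continuously differentiable, and $|F'(t)|\le C$ for all $t\in\R$.
\end{theorem}

Fix $t$. For $0\le n\le N$, set
\[
\psi_n=\mathbf 1(\cN=n)\psi,\qquad\chi_n=S_1q_1\psi_n,\qquad e_n=\|\psi_n\|+\|\chi_n\|.
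\]
Each $\psi_n$ is symmetric, because $\cN$ commutes with permutations. Also let
\[
\cV=\frac1N\sum_{i<j}W_{ij}-\sum_{j=1}^NU_j.
\]
The theorem rests on two lemmas.

\begin{lemma}\label{L:sectors}
The vectors $\chi_n$ are well defined, and $\sum_ne_n^2\le C$. Moreover,
\begin{equation}\label{E:q}
\|q_j\psi_n\|^2=\frac nN\|\psi_n\|^2,\qquad\|q_2\chi_{n+1}\|^2=\frac n{N-1}\|\chi_{n+1}\|^2.
\end{equation}
\end{lemma}

\begin{lemma}\label{L:transition}
Let $0\le n<m\le N$. If $m>n+2$, then $\langle\psi_m,\cV\psi_n\rangle=0$. Otherwise,
\[
|\langle\psi_m,\cV\psi_n\rangle|\le C(n+\eps N)\,e_me_n.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T:count}]
By Lemma \ref{L:derivative}, $F$ is continuously differentiable and
\[
F'=i\langle\psi,[\cV,f(\cN)]\psi\rangle=i\sum_{m,n}\bigl(f(n)-f(m)\bigr)\langle\psi_m,\cV\psi_n\rangle.
\]
For $m>n$ we have $0\le f(m)-f(n)\le(m-n)/(n+\eps N)$. Since $\cV$ is self-adjoint, the two lemmas give
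\[
|F'|\le C\sum_{n<m\le n+2}e_me_n\le C\sum_ne_n^2\le C.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{L:sectors}}
By \eqref{E:energy} and \eqref{E:u}, the vector $q_1\psi=\psi-p_1\psi$ lies in $D(S_1)$, and $\|S_1q_1\psi\|\le C$. The operator $\cN'=\sum_{j\ge2}q_j$ commutes with $S_1$, and $q_1\psi_n=\mathbf 1(\cN'=n-1)q_1\psi$. Hence
\[
\chi_n=\mathbf 1(\cN'=n-1)S_1q_1\psi.
\]
These vectors are mutually orthogonal, so $\sum_n\|\chi_n\|^2=\|S_1q_1\psi\|^2\le C$. Since $\sum_n\|\psi_n\|^2=1$, we get $\sum_ne_n^2\le C$.

The first identity in \eqref{E:q} holds because $\psi_n$ is symmetric and $\cN\psi_n=n\psi_n$. The second holds because $\chi_{n+1}$ is symmetric in $r_2,\dots,r_N$ and $\cN'\chi_{n+1}=n\chi_{n+1}$.\qed

\subsection{Proof of Lemma \ref{L:transition}}
By symmetry,
\begin{equation}\label{E:sym}
\langle\psi_m,\cV\psi_n\rangle=\frac{N-1}2\langle\psi_m,W_{12}\psi_n\rangle-N\langle\psi_m,U_1\psi_n\rangle.
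\end{equation}
Insert $1=(p_1+q_1)(p_2+q_2)$ on both sides of $W_{12}$. Since $W_{12}$ commutes with $\sum_{j\ge3}q_j$, a term contributes only if the number of $q$'s on its left exceeds the number on its right by $m-n$. In the same way, $U_1$ contributes only through $q_1U_1p_1$, and only when $m=n+1$. In particular, \eqref{E:sym} vanishes for $m>n+2$.

\subsubsection{The $m=n+1$ Case}
The contributing parts of $W_{12}$ are $q_1p_2W_{12}p_1p_2$, $q_1q_2W_{12}p_1q_2$, and the two operators obtained from these by exchanging the indices $1$ and $2$. The exchange does not alter the contribution, as $W$ is even. Using $p_2W_{12}p_2=M_1(1-q_2)$, we find
\[
\langle\psi_{n+1},\cV\psi_n\rangle=N\,\mathrm I+(N-1)\,\mathrm{II},
\]
where
\begin{align*}
\mathrm I&=\Bigl\langle q_1\psi_{n+1},\Bigl(\frac{N-1}NM_1-U_1\Bigr)p_1\psi_n\Bigr\rangle,\\
\mathrm{II}&=\langle q_1q_2\psi_{n+1},(W_{12}-M_1)p_1q_2\psi_n\rangle.
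\end{align*}
In both terms we apply $S_1$ to the left entry and $S_1^{-1}$ to the right entry. Theorem \ref{T:coupling} gives
\[
|\mathrm I|\le\|\chi_{n+1}\|\,\Bigl\|S^{-1}\Bigl(\frac{N-1}NM-U\Bigr)u\Bigr\|\,\|\psi_n\|\le C\eps\,e_{n+1}e_n.
\]
By \eqref{E:energy}, the bound on $M$, and \eqref{E:q},
\[
|\mathrm{II}|\le\|q_2\chi_{n+1}\|\,\|S_1^{-1}(W_{12}-M_1)p_1\|_{\op}\,\|q_2\psi_n\|\le C\frac nN\,e_{n+1}e_n.
\]
This proves the lemma for $m=n+1$.

\subsubsection{The $m=n+2$ Case}
Here $\langle\psi_{n+2},\cV\psi_n\rangle=\frac{N-1}2\,\mathrm{III}$, where
\[
\mathrm{III}=\langle q_1q_2\psi_{n+2},W_{12}p_1p_2\psi_n\rangle.
\]
In place of $S$ we now use $T=(1+\eps S^2)^{1/2}$. For $2\le j\le N$, put
\[
\xi_j=q_jT_1^{-1}W_{1j}p_1p_j\psi_n.
\]
By symmetry, $\mathrm{III}=\langle T_1q_1\psi_{n+2},\xi_j\rangle$ for each such $j$. Averaging over $j$ and applying the Cauchy--Schwarz inequality, we get
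\begin{equation}\label{E:III}
|\mathrm{III}|^2\le\|T_1q_1\psi_{n+2}\|^2\Bigl(\frac{\|\xi_2\|^2}{N-1}+|\langle\xi_2,\xi_3\rangle|\Bigr).
\end{equation}
We bound the three quantities on the right, recalling that $\eps\ge N^{-1/2}$.

First, by \eqref{E:q},
\[
\|T_1q_1\psi_{n+2}\|^2=\frac{n+2}N\|\psi_{n+2}\|^2+\eps\|\chi_{n+2}\|^2\le C\Bigl(\frac nN+\eps\Bigr)e_{n+2}^2.
\]

Second, by $T^{-2}\le\eps^{-1}S^{-2}$ and \eqref{E:energy},
\[
\frac{\|\xi_2\|^2}{N-1}\le\frac C{\eps N}\|\psi_n\|^2\le C\eps\,e_n^2.
\]

Third, commuting $q_2$ and $q_3$ to the opposite entries gives
\[
\langle\xi_2,\xi_3\rangle=\langle T_1^{-1}W_{12}p_1p_2q_3\psi_n,\,T_1^{-1}W_{13}p_1p_3q_2\psi_n\rangle.
\]
Let $\mathbf y=(r_4,\dots,r_N)$. By symmetry there is a single function $\Theta$ such that
\[
p_1p_2q_3\psi_n=u(r_1)u(r_2)\Theta(r_3,\mathbf y),\qquad p_1p_3q_2\psi_n=u(r_1)u(r_3)\Theta(r_2,\mathbf y),
\]
and $\|\Theta\|^2\le\|q_3\psi_n\|^2\le\frac nNe_n^2$. Let $K$ be the operator on $L^2(\R^3)$ with the square integrable kernel $u(r)W(r-r')u(r')$, and let $L(r,r')$ be the kernel of $T^{-1}K$. By Young's inequality,
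\[
\|T^{-1}K\|_{\op}\le\|K\|_{\op}\le\|u\|_{L^\infty}^2\|W\|_{L^1}\le C.
\]
Therefore
\begin{align*}
\langle\xi_2,\xi_3\rangle&=\int\overline{L(r_1,r_2)\Theta(r_3,\mathbf y)}\,L(r_1,r_3)\Theta(r_2,\mathbf y)\,dr_1\,dr_2\,dr_3\,d\mathbf y\\
&=\int\Bigl|\int L(r_1,r')\overline{\Theta(r',\mathbf y)}\,dr'\Bigr|^2dr_1\,d\mathbf y\\
&\le\|T^{-1}K\|_{\op}^2\|\Theta\|^2\le C\frac nN\,e_n^2.
\end{align*}

Substituting the three bounds into \eqref{E:III} gives $|\mathrm{III}|\le C(\frac nN+\eps)e_{n+2}e_n$. This completes the proof of Lemma \ref{L:transition}.\qed

\appendix

\section{Two Basic Operator Facts}\label{A:facts}

Both facts are standard in the counting method \cite{Pickl1,KP}. We include the proofs, in part to show that $H^1$ regularity suffices for the first.

\begin{lemma}\label{L:derivative}
For any real function $f$ on $\{0,\dots,N\}$, the function $t\mapsto\langle\psi,f(\cN)\psi\rangle$ is continuously differentiable, with derivative $i\langle\psi,[\cV,f(\cN)]\psi\rangle$.
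\end{lemma}

\begin{proof}
We pass to the interaction picture. Let $\hat u=e^{itA}u$ and $\hat\psi=e^{it\sum_jA_j}\psi$, and let a hat on an operator denote conjugation by the corresponding unitary. The operators $U$ and $W_{ij}$ are bounded, and $Uu\in C(\R;L^2)$. By \eqref{E:ueq} and Duhamel's formula, $\hat u$ and $\hat\psi$ are $C^1$ with values in $L^2$, and
\[
i\partial_t\hat u=\hat U\hat u,\qquad i\partial_t\hat\psi=\frac1N\sum_{i<j}\hat W_{ij}\hat\psi.
\]
Hence $\hat q=1-|\hat u\rangle\langle\hat u|$ is $C^1$ in operator norm, with $i\partial_t\hat q=[\hat U,\hat q]$. On the finite set $\{0,\dots,N\}$, the function $f$ agrees with a polynomial, so $i\partial_tf(\hat{\cN})=[\sum_j\hat U_j,f(\hat{\cN})]$. The claim follows by applying the product rule to $\langle\hat\psi,f(\hat{\cN})\hat\psi\rangle=\langle\psi,f(\cN)\psi\rangle$.
\end{proof}

\begin{lemma}\label{L:trace}
If $\psi$ is a symmetric unit vector with marginal densities $\gamma^{(k)}$, then
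\[
\Tr\bigl|\gamma^{(k)}-p^{\otimes k}\bigr|\le2\sqrt k\,\|q_1\psi\|.
\]
\end{lemma}

\begin{proof}
Let $P=p_1\cdots p_k$. Since $1-P\le q_1+\dots+q_k$, we have $1-\|P\psi\|^2\le k\|q_1\psi\|^2$. Choose a unit vector $\psi'$ in the range of $P$ with $P\psi=\|P\psi\|\psi'$. Its marginal in the first $k$ variables is $p^{\otimes k}$, and $\langle\psi',\psi\rangle=\|P\psi\|$. Partial traces do not increase the trace norm, so
\[
\Tr\bigl|\gamma^{(k)}-p^{\otimes k}\bigr|\le\Tr\bigl||\psi\rangle\langle\psi|-|\psi'\rangle\langle\psi'|\bigr|=2\bigl(1-\|P\psi\|^2\bigr)^{1/2}\le2\sqrt k\,\|q_1\psi\|.\qedhere
\]
\end{proof}

\end{document}
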